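\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{remark}{Remark}

\title{Left invariant generalized complex structures on Lie groups:
the twisted classification in dimension four and all types on almost abelian groups}
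\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, without repetition, the left invariant generalized complex structures of type 1 on simply connected four dimensional Lie groups, twisted by an arbitrary closed invariant 3-form. The case of an exact 3-form recovers and corrects the classification of Boucetta and Mansouri. In every even dimension and for an arbitrary Jordan form, we also determine which almost abelian Lie groups carry an untwisted left invariant generalized complex structure, and exactly which types occur.
\end{abstract}

\section{Introduction}

The generalized complex structures of Hitchin \cite{Hi} and Gualtieri \cite{Gu} interpolate between symplectic and complex structures. The existence of left invariant ones was settled for six dimensional nilpotent Lie groups in \cite{CG} and for four dimensional solvable Lie groups in \cite{ABDF}. Boucetta and Mansouri \cite[Theorem 3.1]{BM} then listed the structures of type 1 in dimension four, for the untwisted Courant bracket.

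Our purpose is to remove each of the two restrictions in that theorem. In dimension four we allow an arbitrary twisting form. In arbitrary dimension we solve the existence problem, type by type, for almost abelian Lie algebras. This class contains all the four dimensional Lie algebras without a generalized complex structure.

Let $\g$ be a real Lie algebra of dimension $2n$ and $H\in\wedge^3\g^*$ a closed form. We endow $\Phi(\g)=\g\oplus\g^*$ with
\[
\langle X+\xi,Y+\eta\rangle=\tfrac12(\xi(Y)+\eta(X)),\qquad
[X+\xi,Y+\eta]_H=[X,Y]+i_Xd\eta-i_Yd\xi+i_Xi_YH .
\]
A \emph{twisted generalized complex structure} is a pair $(H,\J)$, where
\begin{equation}\label{J}
\J=\begin{pmatrix}J&\pi\\ \sigma&-J^*\end{pmatrix}
\end{equation}
is a skew-symmetric endomorphism of $\Phi(\g)$ with $\J^2=-1$ whose $i$-eigenspace is closed under $[\;,\;]_H$. Its \emph{type} is $n-\frac12\operatorname{rank}\pi$. We omit the word ``twisted'' only when $H=0$.

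For $B\in\wedge^2\g^*$, the \emph{$B$-transformation} conjugates $\J$ by $X+\xi\mapsto X+\xi+i_XB$ and replaces $H$ by $H+dB$. Two structures are \emph{equivalent} if they differ by a Lie algebra isomorphism and a $B$-transformation. The classes with $H$ exact are in bijection with the classes defined in the introduction of \cite{BM}.

Our main results are the following.
\begin{enumerate}
\item Every twisted structure of type 1 in dimension four is equivalent to exactly one entry of Table \ref{T} (Theorem \ref{four}). The proof uses no computer calculation. For exact $H$ it adds two classes to the list of \cite{BM} and shows that two of its continuous parameters are superfluous (Remark \ref{comp}). Every unimodular four dimensional Lie algebra occurs.

\item For $\g_A=\R e_0\ltimes_A\R^{2n-1}$, a generalized complex structure exists if and only if a parity count on the Jordan blocks of $A$ equals $1$. The set of types is then given by an explicit formula (Theorem \ref{aa}). In particular we obtain a criterion for type 1 in all dimensions (Corollary \ref{cor}). The set of types can have arbitrarily long gaps (Example \ref{gap}).
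\end{enumerate}

On $\g_A$, the types $0$ and $n$ were characterized in \cite{Ar}. The closest work to the second result is \cite{P}. It finds all types when $A$ is diagonalizable over $\R$, gives bounds, a construction and six dimensional results for other $A$, and states that the general classification is open. Theorem \ref{aa} solves this problem. It concerns $H=0$, and it determines the types rather than the equivalence classes.

\paragraph{Organization of the paper.}
Section \ref{s2} recalls the linear algebra and reduces type 1 to symplectic data. Sections \ref{s3} and \ref{s4} contain the two theorems, and Section \ref{s5} contains the table. The Appendix proves the lower bound needed for Theorem \ref{aa}.

\paragraph{Notations.}
We write $e^{ij}=e^i\wedge e^j$, and so on, and $E_{ij}$ for the elementary matrices. Four dimensional Lie algebras are named as in \cite{BM}. For integers $u\le v$, $[u,v]$ is the set $\{u,\dots,v\}$. A sum of sets of integers is the set of all sums.

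\section{Preliminaries}\label{s2}

We recall some facts from \cite{Gu}. Let $M$ be a real vector space. Every maximal isotropic subspace of $\Phi(M)_\C$ is uniquely of the form
\[
L=L(W,\beta)=\{X+\xi:\ X\in W,\ \xi|_W=i_X\beta\},\qquad W\subset M_\C,\quad \beta\in\wedge^2W^* .
\]
Its \emph{type} is $k=\codim W=\dim(L\cap M_\C^*)$ and its \emph{index} is $\ind L=\dim(L\cap\overline L)$. Put $U=W\cap M$ and $\om=\im\beta|_U$.

A complex form on $W$ extends to a real form on $M$ if and only if it is real on $U$. So the real vectors of $L$ project onto $\ker\om$, and the kernel of this projection consists of the real covectors vanishing on $W$. Together with a dimension count, this gives
\begin{equation}\label{ind}
\ind L=\codim(W+\overline W)+\dim\ker\om,\qquad
\dim U=\dim M-2k+\codim(W+\overline W).
\end{equation}
In particular $\ind L\equiv\dim M\pmod 2$. The subspaces of index $0$ are the $i$-eigenspaces of the skew-symmetric complex structures \eqref{J}, and for them $U=\pi(M^*)$.

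On a Lie algebra, $L(E,\ve)$ is closed under $[\;,\;]_H$ if and only if $E$ is a subalgebra and $d\ve=H|_E$. A $B$-transformation changes $(H,E,\ve)$ into $(H+dB,E,\ve+B|_E)$.

A structure of type 1 therefore determines a subalgebra $E\ne\overline E$ of codimension one in $\g_\C$ and a symplectic form $\om$ on the subalgebra $\h=E\cap\g$. Conversely, fix such a pair $(E,\om)$. Write $E=\ker\theta$ and $\nu=\re\theta\wedge\im\theta$. Then $d\theta=\gamma\wedge\theta$ for some $\gamma$, and we put $\kappa=2\re\gamma|_\h$. The real forms vanishing on $E$ are the $\nu\wedge\eta$ with $\eta\in\wedge^\bullet\h^*$, and
\[
d(\nu\wedge\eta)=\nu\wedge d_\kappa\eta,\qquad d_\kappa\eta=d\eta+\kappa\wedge\eta .
\]
Extend $\om$ to a real 2-form $\tilde\om$ on $\g$. Since $d\tilde\om|_\h=0$, there is a real 3-form $H_0$ with $H_0|_E=i\,d\tilde\om|_E$. Then $dH_0=\nu\wedge\Omega$ with $\Omega\in\wedge^2\h^*$. The next proposition is an invariant version of the obstruction theory of Bailey \cite{Ba}; see also \cite{CN} for four-manifolds.

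\begin{pr}\label{red}
In any dimension, the twisted structures inducing $(E,\om)$ are, up to $B$-transformations, the triples
\[
(H_0+\nu\wedge\eta,\ E,\ i\tilde\om|_E),\qquad \eta\in\h^*,\quad d_\kappa\eta=-\Omega .
\]
Two of them differ by a $B$-transformation if and only if their forms $\eta$ differ by a multiple of $\kappa$.
\end{pr}

\begin{proof}
The form $\ve-i\tilde\om|_E$ is real on $\h$, so a $B$-transformation removes it. The conditions $H|_E=d\ve$ and $dH=0$ then take the stated form. The $B$-transformations preserving $\ve$ have $B\in\R\nu$, and $d\nu=\nu\wedge\kappa$.
\end{proof}

\begin{pr}\label{cases}
If $\dim\g=4$, exactly one of the following holds.
\begin{enumerate}
\item[(I)] $\h$ is an ideal.
\item[(II)] $d\theta=\mu e^2\wedge\theta$, where $\mu\in\C^*$ and $e^2$ is a real closed 1-form, nonzero on $\h$.
\item[(III)] $d\theta=\gamma\wedge\theta$, where $d\gamma=0$ and $\re\gamma,\im\gamma$ are independent on $\h$.
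\item[(IV)] After rescaling $\theta$, there is a coframe with $\theta=e^3+ie^4$, $de^1=0$, $de^2=\pm e^{34}$ and $d\theta=ie^2\wedge\theta$.
\end{enumerate}
\end{pr}

\begin{proof}
Let $\mathfrak l$ be the quotient of $\g_\C$ by the largest ideal contained in $E$. By Lie's theorem on subalgebras of codimension one (see \cite{Am}), $\mathfrak l$ is $\C$, $\mathfrak{aff}(\C)$ or $\mathfrak{sl}_2(\C)$. The image $\mathfrak q$ of $\g$ spans $\mathfrak l$ over $\C$, and the kernel of $\g\to\mathfrak q$ lies in $\h$. If $\dim\mathfrak q=2$ we get (I). Assume $\dim\mathfrak q\ge3$.

If $\mathfrak l=\mathfrak{aff}(\C)$, then $\mathfrak l^*$ has a basis $\gamma,\theta$ with $d\gamma=0$ and $d\theta=\gamma\wedge\theta$. If $\mathfrak q=\mathfrak l$ we get (III). If $\dim\mathfrak q=3$, then $\gamma(\mathfrak q)$ is a real line, since otherwise $\mathfrak q\cap\ker\gamma$ would be a real line stable under multiplication by $\C$. This gives (II).

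If $\mathfrak l=\mathfrak{sl}_2(\C)$, the proper ideal $\mathfrak q\cap i\mathfrak q$ vanishes. So $\mathfrak q$ is a real form and $\g=\mathfrak q\oplus\R$. The line $\h\cap\mathfrak q$ is not an ideal, and it acts on $\g/\h\cong\C$ complex linearly with real trace zero. It is therefore spanned by an infinitesimal rotation $e_2$. The plane of this rotation has its bracket in the centralizer $\R e_2$ of $e_2$ in $\mathfrak q$, which gives (IV).

Only (IV) is non-solvable, and the other cases are distinguished by the real rank of $\gamma|_\h$.
\end{proof}

\section{Twisted generalized complex structures of type 1 in four dimensional Lie algebras}\label{s3}

Each entry of Table \ref{T} consists of structure equations and a 3-form $H$. We associate with it
\begin{equation}\label{nf}
E=\ker\theta,\qquad \theta=e^3+ie^4,\qquad \ve=ie^{12}|_E ,
\end{equation}
that is, the pure spinor $(1-ie^{12})\wedge(e^3+ie^4)$.

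\begin{theo}\label{four}
The entries of Table \ref{T} are twisted generalized complex structures of type 1. Every twisted generalized complex structure of type 1 on a four dimensional real Lie algebra is equivalent to exactly one of them, with uniquely determined parameters and signs.
\end{theo}

\begin{proof}
Call a coframe \emph{adapted} if $E=\ker(e^3+ie^4)$ and $\om=e^{12}|_\h$. By Proposition \ref{red}, in an adapted coframe we may assume \eqref{nf}, and $H$ is then determined modulo $\R\,de^{34}$. So two structures are equivalent if and only if they have adapted coframes with the same structure equations and the same $H$ modulo $\R\,de^{34}$.

Put $Ie^3=e^4$ and $Ie^4=-e^3$, so that $I\phi|_E=i\phi|_E$ for $\phi\in\langle e^3,e^4\rangle$. Define $t=t_3e^3+t_4e^4$ by $de^{12}\equiv t\wedge e^{12}$ modulo $e^{134},e^{234}$. The equation $H|_E=d\ve$ means that
\begin{equation}\label{H}
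H=It\wedge e^{12}+e^{34}\wedge(w_1e^2-w_2e^1),\qquad w\in\R^2 .
\end{equation}
The changes of adapted coframe are generated by $\theta\mapsto c\theta$ with $c\in\C^*$, by $\mathrm{SL}_2(\R)$ acting on the column $e=(e^1,e^2)$, and by the \emph{shears} $e\mapsto e+\phi$ with $\phi^1,\phi^2\in\langle e^3,e^4\rangle$. The first two preserve $e^{12}$ and $H$. A shear adds $B|_E$ to $ie^{12}|_E$, and hence adds $dB$ to $H$, where
\begin{equation}\label{B}
B=I\phi^1\wedge e^2-I\phi^2\wedge e^1 .
\end{equation}
In each case of Proposition \ref{cases} we solve $d^2=0$ and $dH=0$, and we find the orbits of these changes.

\medskip\noindent\emph{Case (I) with $\h$ abelian.}
We can arrange $de^3=0$ and $de^4=qe^{34}$ with $q\in\{0,1\}$. If $q=1$, this fixes $\theta$. Write
\[
de=e^3\wedge P_3e+e^4\wedge P_4e+z\,e^{34},\qquad P_3,P_4\in\mathfrak{gl}_2(\R),\quad z\in\R^2 .
\]
Then $t_j=\operatorname{tr}P_j$, the Jacobi identity is $[P_3,P_4]=qP_4$, and $dH=(qt_3+t_3^2+t_4^2)e^{1234}$. Hence $t_4=0$ and $t_3\in\{0,-q\}$.

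Consider the shear $\phi=xe^3+ye^4$, with $x,y\in\R^2$. It preserves $P_3$ and $P_4$. Using \eqref{B} and the identity $\om(Pu,v)+\om(u,Pv)=\operatorname{tr}P\;\om(u,v)$, we find
\begin{equation}\label{shear}
z\mapsto z+P_4x+(q-P_3)y,\qquad w\mapsto w+(q+2t_3-P_3)x-P_4y .
\end{equation}
Here one term $t_3x$ comes from $dB$, and the other from rewriting $It\wedge e^{12}$ in the new coframe. The group $\mathrm{SL}_2(\R)$ conjugates the $P_j$ and acts on $z,w$ as on vectors. When $q=0$, the change $\theta\mapsto c\theta$ divides $z$ and $w$ by $|c|^2$.

\begin{itemize}
\item $q=0$, $P_3=P_4=0$. We need the orbits of $\mathrm{GL}_2^+(\R)$ on pairs $(z,w)$. They give rows 1 and 2.

\item $q=0$, $(P_3,P_4)\ne0$. Commuting elements of $\mathfrak{sl}_2(\R)$ are proportional. So we can choose $\theta$ with $P_4=0$, and only real $c$ remain. Then $P_3$ reduces to exactly one of $E_{12}$, $\diag(1,-1)$, $E_{12}-E_{21}$. By \eqref{shear}, only the classes of $z,w$ in $\coker P_3$ matter. The invertible cases give rows 5 and 6. The stabilizer of $E_{12}$ consists of the changes $(e^1,e^2,\theta)\mapsto(ae^1+me^2,a^{-1}e^2,a^2\theta)$. They multiply $(z_2,w_2)$ by $a^{-5}$, which gives rows 3 and 4.

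\item $q=1$, $P_4=0$, $t_3=0$. The invariants are the conjugacy class of $P_3$ and the pair $z,w\in\coker(1-P_3)$ modulo the centralizer. If this pair vanishes we get row 7. Otherwise $P_3=\diag(1,-1)$, and its centralizer multiplies $(z_1,w_1)$ by any nonzero number. This gives rows 8 and 9.

\item $q=1$, $P_4=0$, $t_3=-1$. Now $z\in\coker(1-P_3)$ and $w\in\coker(1+P_3)$. If both vanish we get row 10. Otherwise $P_3$ is conjugate to $\diag(1,-2)$ or $\diag(-1,0)$, and the nonzero class can be scaled to $1$. This gives rows 11 and 12.

\item $q=1$, $P_4\ne0$. The relation $[P_3,P_4]=P_4$ forces $P_4$ to be nilpotent. After conjugation, $P_4=\pm E_{12}$ and $P_3=\frac12\diag(t_3+1,t_3-1)$. The sign is an invariant and the stabilizer is $\pm\mathrm{Id}$. If $t_3=0$, \eqref{shear} removes $z$ and $w$, which gives row 13. If $t_3=-1$, it removes $z$ and $w_1$ and preserves $w_2$, which gives row 14.
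\end{itemize}

\noindent\emph{Case (I) with $\h$ non abelian.}
The algebra $\h$ has no center and only inner derivations, so $\g$ is the direct sum of $\h$ and its centralizer. Take $e^1,e^2$ vanishing on the centralizer, with $de^1=0$ and $de^2=e^{12}$. This determines $e^1$. Then $t=0$, and $dH=0$ gives $H=\la e^{134}$. If $\g/\h$ is abelian, rescaling $\theta$ multiplies $\la$ by any positive number (row 15). Otherwise $\theta$ is fixed as above and $\la$ is an invariant (row 16).

\medskip\noindent\emph{Case (II).}
The closed form $\gamma$ with $d\theta=\gamma\wedge\theta$ is unique. So $e^2$ is determined by requiring $\mu=1+i\beta$ with $\beta\in\R$, or $\mu=i$. Complete $e^2$ to an adapted coframe. The line $\R e_1$ is an ideal, and the closed 1-forms of $\g/\R e_1$ are the multiples of $e^2$. Hence
\[
de^1=ae^{21}+e^2\wedge\psi+be^{34},\quad \psi\in\langle e^3,e^4\rangle,\qquad H=\la e^{134}+\la'e^{234}.
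\]
The conditions $d^2=0$ and $dH=0$ read $b(a-2\re\mu)=0$ and $\la(a+2\re\mu)=0$. Three kinds of changes remain, all preserving $a$ and $\mu$.
\begin{itemize}
\item The shear $e^1\mapsto e^1+\phi$ preserves $b,\la,\la'$. It adds to $\psi$ the image of $\phi$ under an operator with eigenvalues $\mu-a$ and $\bar\mu-a$. This operator is invertible unless $\mu=a=1$, when it is zero.
\item The change $e^1\mapsto e^1+me^2$ replaces $\la'$ by $\la'-m\la$.
\item The change $\theta\mapsto c\theta$ divides $b,\la,\la'$ by $|c|^2$ and is transitive on the nonzero $\psi$.
\end{itemize}
If $\mu=1+i\beta$, then $de^{34}=2e^{234}$ removes $\la'$. The quantities $\la,b,\psi$ can survive only for $a=-2,2,1$ respectively. This gives rows 17--20. If $\mu=i$, we get row 21 when $b=\la=0$, row 22 when $b\ne0=\la$, and row 23 when $\la\ne0$.

\medskip\noindent\emph{Case (III).}
There are unique $e^1,e^2$ and $\beta\ne0$ with $\gamma=e^1+i\beta e^2$ and $\om=e^{12}|_\h$. Then $t=0$, and $dH=0$ forces $H\in\R e^{134}=\R\,de^{34}$. This is row 24.

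\medskip\noindent\emph{Case (IV).}
Rescale $e^1$ so that the coframe is adapted. It is then unique up to a rotation of $\theta$. We have $t=0$ and all 3-forms are closed, so both coefficients in \eqref{H} are invariants. This is row 25.

\medskip
Finally, in each row the six forms $de^{ij}$ span the exact 3-forms, and this decides the column in which $H$ is placed.
\end{proof}

Comparing with the list of unimodular Lie algebras in \cite[Table 2]{BM}, we obtain the following.

\begin{co}
Every unimodular four dimensional Lie algebra carries a twisted generalized complex structure of type 1. The form $H$ can be chosen exact, except on $A_{4,8}$, $A_{4,2}^{-2}$ and $A_{4,5}^{\alpha,-1-\alpha}$ with $-1<\alpha<-\frac12$.
\end{co}

\begin{remark}\label{comp}
Take $H$ exact. Each of $A_{4,3}$ (row 7, $N=\pm E_{12}$) and $A_{4,9}^1$ (row 19, $\beta=0$) carries two classes, exchanged by $\om\mapsto-\om$. Only one of each is listed in \cite[Table 3]{BM}. That table has a parameter $k\in\R^*$ for $A_{4,2}^1$ and for $A_{4,11}^\alpha$, but these algebras carry exactly one class (row 20) and four classes (row 19, $\beta=\pm1/\alpha$) respectively.
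\end{remark}

\section{Generalized complex structures in almost abelian Lie algebras}\label{s4}

In this section $H=0$ and $\g_A=\R e_0\ltimes_AV$, where $V$ is abelian of dimension $2n-1$ and $[e_0,v]=Av$.

A \emph{module} is a finite dimensional real vector space $M$ with an endomorphism, always denoted by $A$. It acts on $M^*$ by minus the transpose, and a tensor is \emph{invariant} if $A$ annihilates it. Let $M_\la$ be the generalized eigenspace of $\la\in\C$, and let $m_j(\la)$ be the number of Jordan blocks of $M_\C$ of size $j$ and eigenvalue $\la$. Put $c_j(\la)=\sum_{l\ge j}m_l(\la)$. The numbers $c_j(\la)$ do not increase on passing to a submodule or a quotient. Define
\begin{align*}
\delta(M)&=\#\{(\la,j):\la\in\R_{>0},\ c_j(\la)+c_j(-\la)\text{ odd}\}+\#\{j\text{ odd}:m_j(0)\text{ odd}\},\\
s(M)&=\sum_{\la\in\R}\ \sum_{j:\ m_j(\la)\text{ odd}}j,\\
b(M)&=\sum_{\re\la>0}\ \sum_j\min(c_j(\la),c_j(-\la))+\lfloor\tfrac12\dim M_0\rfloor .
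\end{align*}
Note that $\delta(M)\equiv\dim M\pmod2$.

A \emph{shortening} of $V$ is a module obtained by lowering by one the size of one block with a real eigenvalue. Up to isomorphism, the shortenings are the invariant hyperplanes of $V$, and also the quotients of $V$ by invariant lines. A shortening $M$ is \emph{admissible} if $\delta(M)=0$.

Shortening changes $\delta$ by $\pm1$, and an admissible shortening exists if and only if $\delta(V)=1$. Indeed, if $\delta(V)$ counts only the pair $(\la,j)$, then $m_j(\la)+m_j(-\la)$ is odd, and one must shorten a block of size $j$ at $\la$ or $-\la$. If it counts only the odd size $j$, one must shorten a nilpotent block of size $j$ or $j+1$. So there are one or two admissible shortenings, and we put
\[
a(V)=\min\{\tfrac12s(M):\ M\text{ an admissible shortening of }V\}.
\]
Finally, for $\tau>0$ let $\mu_1\ge\mu_2\ge\cdots$ be the sizes of the blocks with eigenvalue $i\tau$, followed by zeros, and let $|\mu|$ be their sum. Put
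\[
G_\tau=\bigcup_{l\ge0}\big[\mu_1+\dots+\mu_l,\ |\mu|-\mu_{l+1}+\mu_{l+2}\big].
\]

\begin{theo}\label{aa}
The Lie algebra $\g_A$ carries a generalized complex structure if and only if $\delta(V)=1$. In this case it carries one of type $k$ if and only if
\[
n-k\in[a(V),\,b(V)+1]+\sum_{\tau>0}G_\tau .
\]
\end{theo}

For any module $M$, let $\cR(M)$ be the set of numbers
\[
r=\lceil\tfrac12\dim M\rceil-\operatorname{type}L,
\]
where $L\subset\Phi(M)_\C$ is an invariant maximal isotropic subspace of index at most $1$. The subspace $L(W,\beta)$ is invariant if and only if $W$ and $\beta$ are.

\begin{pr}\label{toV}
The algebra $\g_A$ has a structure of type $k$ if and only if $n-k\in\cR(V)$.
\end{pr}

\begin{proof}
Let $L(E,\ve)$ have index $0$ and type $k$. Then $E=\C(e_0+v)\oplus W$, where $v\in V_\C$ and $W=E\cap V_\C$ has codimension $k$ in $V_\C$. Put $\beta=\ve|_W$. The space $E$ is a subalgebra if and only if $W$ is invariant, and then $d\ve=0$ if and only if $\beta$ is invariant. The space $\h=E\cap\g_A$ has dimension $2n-2k$ and contains $U$. By \eqref{ind}, either $W+\overline W=V_\C$ and $U$ is a hyperplane of $\h$, or $W+\overline W$ is a hyperplane and $U=\h$. Since $\im\ve$ is nondegenerate on $\h$, in both cases $L(W,\beta)$ has index $1$.

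Conversely, let $L(W,\beta)$ be invariant of index $1$. If $W+\overline W=V_\C$, take $E=\C e_0\oplus W$ and $\ve=\beta+ie^0\wedge\alpha$, where $\alpha\in V^*$ is nonzero on $\ker\om$. Otherwise take $E=\C(e_0+iu)\oplus W$ with $u\in V$ outside $W+\overline W$, and extend $\beta$ by zero. By \eqref{ind}, $L(E,\ve)$ has index $0$.
\end{proof}

Call a module \emph{primary} if its eigenvalues lie in one set $\{\pm\la,\pm\bar\la\}$. We use two classical facts. A module has a complex structure commuting with $A$ if and only if $m_j(\la)$ is even for all $j$ and all real $\la$. A real or complex module is \emph{symplectic}, meaning that it has an invariant symplectic form, if and only if $m_j(\la)=m_j(-\la)$ for all $j,\la$ and $m_j(0)$ is even for odd $j$ \cite{Wi}.

\begin{pr}\label{even}
Let $M$ be primary of even dimension. If $\delta(M)\ne0$, then $\cR(M)=\emptyset$. If $\delta(M)=0$, put $\cI(M)=G_\tau$ when the eigenvalues are $\pm i\tau$ with $\tau>0$, and $\cI(M)=[\frac12s(M),b(M)]$ otherwise. Then
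\[
\cR(M)\subset\cI(M)\qquad\text{and}\qquad \cR(M)+\{0,1\}=\cI(M)+\{0,1\}.
\]
\end{pr}

\begin{proof}
We first show that $\cR(M)$ consists of the numbers
\begin{equation}\label{split}
r=\tfrac12\dim_\R S+\dim_\C T,
\end{equation}
where $M=S\oplus Q$ as modules, $S$ is symplectic, $Q$ has a complex structure commuting with $A$, and $T\subset Q$ is a complex symplectic submodule. This extends the splitting used in \cite[Section 2]{BM}.

Let $\J$ as in \eqref{J} commute with $A$. We have $J^2+\pi\sigma=-1$ and $J\pi=\pi J^*$. Let $M=S\oplus Q$ be the Fitting decomposition in which $J^2+1$ is invertible on $S$ and nilpotent on $Q$. By the two relations, $\pi$ maps $S^*$ onto $S$ and $Q^*$ into $Q$. The semisimple part $I$ of $J|_Q$ is a complex structure and a polynomial in $J$, so $I\pi=\pi I^*$ on $Q^*$. Hence $T=\pi(Q^*)$ is complex symplectic, and $r=\frac12\operatorname{rank}\pi$ is given by \eqref{split}. Conversely, given $S,Q,I,T$, let $\pi_Q$ be the bivector on $Q$ inverse to the real part of the symplectic form of $T$. Take the sum of the symplectic structure of $S$ and of $\left(\begin{smallmatrix}I&\pi_Q\\0&-I^*\end{smallmatrix}\right)$.

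Such a splitting forces $\delta(M)=0$, which we now assume. Call a subset of $[u,v]$ \emph{dense} if it contains $u$ and $v$ and omits no two consecutive integers. It is enough to show that $\cR(M)\subset\cI(M)$, and that $\cR(M)$ contains a dense subset of each interval in the definition of $\cI(M)$.

Suppose first that the eigenvalues are not $\pm i\tau$. Every block with real eigenvalue and odd multiplicity occurs in $S$, so $2r\ge s(M)$. The submodule $S\oplus T$ is symplectic, so $r\le b(M)$ by the monotonicity of the $c_j$. For the constructions, let $S_0$ be the sum of one copy of each block with real eigenvalue and odd multiplicity. It is symplectic of dimension $s(M)$.
\begin{itemize}
\item $\re\la\ne0$. Take $S=S_0$, and make its complement $Q$ a complex module with eigenvalues $\la$ and $-\la$. Let $\alpha_1\ge\alpha_2\ge\cdots$ and $\alpha'_1\ge\alpha_2'\ge\cdots$ be the corresponding block sizes. For each $l$, put into $T$ sub-blocks of equal size from the two $l$-th blocks. Then $\dim_\C T$ takes all even values from $0$ to $2\sum_l\min(\alpha_l,\alpha_l')$. Counting the intersection of the two Young diagrams by columns shows that this maximum is $b(M)-\frac12s(M)$.
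\item $\la=0$. The blocks outside $S_0$ come in equal pairs. A pair of size $j$ contributes $j$ to $r$ if it is put into $S$. As a complex block of $Q$, it can contribute any even number in $[0,j]$. The resulting values are dense in $[\frac12s(M),\frac12\dim M]$.
\end{itemize}

Now let the eigenvalues be $\pm i\tau$. The $l$-th real block has dimension $2\mu_l$. It is symplectic, and it is also a complex block of size $\mu_l$ with eigenvalue $i\tau$ or $-i\tau$, as we choose. Put the first $l$ blocks into $S$, and the next two into $Q$ with opposite eigenvalues. Put an initial segment of the remaining blocks into $S$ and the rest into $Q$. This gives the values
\[
\mu_1+\dots+\mu_l+\{0,2,\dots,2\mu_{l+2}\}+\{0,\ \mu_{l+3},\ \mu_{l+3}+\mu_{l+4},\ \dots\}.
\]
They are dense in the $l$-th interval of $G_\tau$, because the sizes are nonincreasing.

Conversely, take any splitting \eqref{split}. If $Q=0$, then $r=|\mu|$. Otherwise let $l+1$ be the first index of a block of $Q$, so that $r\ge\mu_1+\dots+\mu_l$. The complex blocks of $Q$ with the opposite eigenvalue have size at most $\mu_{l+2}$. Since $T$ is symplectic, all its blocks have size at most $\mu_{l+2}$. Projecting $T$ to the $(l+1)$-th block gives $\dim_\C Q/T\ge\mu_{l+1}-\mu_{l+2}$. So $r$ lies in the $l$-th interval.
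\end{proof}

\begin{pr}\label{odd}
Let $V$ be primary of odd dimension. If $\delta(V)\ne1$, then $\cR(V)=\emptyset$. If $\delta(V)=1$, then $a(V)\le b(V)$ and $\cR(V)=[a(V),b(V)+1]$.
\end{pr}

\begin{proof}
The eigenvalues $\pm\la$ are real. Let $r\in\cR(V)$ come from $L(W,\beta)$. Proposition \ref{low} in the Appendix gives $\delta(V)=1$ and $r\ge a(V)$. By \eqref{ind}, the symplectic subquotient $U/\ker\om$ has dimension at least $2r-2$. Hence $r\le b(V)+1$.

Now assume $\delta(V)=1$, and let $M$ be an admissible shortening with $s(M)=2a(V)$. Then $a(V)\le b(M)\le b(V)$. An invariant pair $(W,\beta)$ of index $0$ on $M$ gives two pairs of index $1$ on $V$. One comes from embedding $M$ as a hyperplane, and it has the same $r$. The other is the pull-back by a quotient map $V\to M$, and it raises $r$ by one. By Proposition \ref{even},
\[
\cR(V)\supset\cR(M)+\{0,1\}=[a(V),b(M)+1].
\]
If $\la=0$, then $b(M)=b(V)$ and we are done. If $\la\ne0$, then $b(M)\ge b(V)-1$, and it remains to attain $b(V)+1$.

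We have $\Phi(V)=P\oplus P^*$, where $P=V_\la\oplus(V_{-\la})^*$ has the single eigenvalue $\la$. The number $c_l(P)=c_l(\la)+c_l(-\la)$ is odd for exactly one index $l=j$. Exchanging $\la$ and $-\la$ if necessary, assume $c_j(\la)>c_j(-\la)$. Writing $D_l$ for a block of size $l$, we have $P\cong Y\oplus Y\oplus D_j\oplus D_{j-1}$ for some module $Y$. Put $K=(Y\oplus D_j)_\C$, so that $c_l(K)=\lceil c_l(P)/2\rceil$. Consider two conditions on a homomorphism of complex modules $f:K\to P_\C$:
\begin{enumerate}
\item[(a)] $f$ is injective and $f(K)+\overline{f(K)}=P_\C$;
\item[(b)] the component $K\to(V_\la)_\C$ has the largest possible rank, $\rho=\sum_l\min(c_l(K),c_l(\la))$.
\end{enumerate}
Condition (a) holds for $f(y,x)=(y,iy,x,ix')$, where $x\mapsto x'$ is the quotient map $D_j\to D_{j-1}$. Condition (b) is attained by matching blocks in decreasing order of size. Both conditions are Zariski open in the real vector space of homomorphisms, so some $f$ satisfies both.

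Let $L$ be the sum of $f(K)$ and its annihilator in $P^*_\C$. It is invariant and maximal isotropic. It has index $1$ by (a), since $2\dim K=\dim P+1$. By (b), its type is
\[
(\dim K-\rho)+(\dim V_\la-\rho)=\sum_l|c_l(K)-c_l(\la)|
=\tfrac12\Big(\sum_l|c_l(\la)-c_l(-\la)|-1\Big).
\]
The last sum equals $\dim V-2b(V)$, so $r=b(V)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aa}]
Decompose $V$ into its primary components. An invariant $L$ splits accordingly, and type and index are additive. If there are several components of odd dimension, then $\cR(V)=\emptyset$ and $\delta(V)>1$, both by parity. Otherwise let $V^1$ be the odd component and $M^l$ the others. Then $\cR(V)=\cR(V^1)+\sum_l\cR(M^l)$. By Propositions \ref{even} and \ref{odd}, this set is nonempty if and only if $\delta(V)=1$, and then
\[
\cR(V)=[a(V^1),b(V^1)]+\{0,1\}+\sum_l\cR(M^l)=[a(V^1),b(V^1)+1]+\sum_l\cI(M^l).
\]
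We have $a(V)=a(V^1)+\frac12\sum s(M^l)$ and $b(V)=b(V^1)+\sum b(M^l)$, and $s=b=0$ on the components with eigenvalues $\pm i\tau$. Proposition \ref{toV} concludes the proof.
\end{proof}

\begin{co}\label{cor}
Put $\Delta=\sum_{\re\la>0}\sum_j|c_j(\la)-c_j(-\la)|$.
\begin{enumerate}
\item If $\delta(V)=1$, the smallest type on $\g_A$ is $\lfloor\Delta/2\rfloor$, and the next type also occurs.
\item The algebra $\g_A$ carries a structure of type 1 if and only if $\delta(V)=1$ and $\Delta\le3$.
\item A nilpotent $\g_A$ carries a generalized complex structure if and only if it is symplectic. The smallest one with none has dimension $10$ and blocks of sizes $5,3,1$.
\end{enumerate}
\end{co}

\begin{proof}
Let $2N$ be the total multiplicity of the nonzero imaginary eigenvalues. The largest element of $\cR(V)$ is $b(V)+1+N$, and its predecessor occurs because $a(V)\le b(V)$. Also $2n-1=2b(V)+2N+\Delta+\epsilon$, where $\epsilon\in\{0,1\}$ is the parity of $\dim V_0$. This gives the first two statements. For nilpotent $A$ we have $\Delta=0$, and $\delta(V)>1$ requires three distinct odd block sizes.
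\end{proof}

\begin{exem}\label{gap}
Let $V=\R\oplus\C^{n-1}$, where $A$ is zero on $\R$ and is a single Jordan block with eigenvalue $2\pi i$ on $\C^{n-1}$. Then $a(V)=b(V)=0$ and $G_{2\pi}=\{0,n-1\}$. So the types are exactly $0,1,n-1,n$. The matrix $\exp A$ is unipotent, hence conjugate to an integer matrix, and the simply connected group has a lattice.
\end{exem}

\section{Tables}\label{s5}

In Table \ref{T}, $\theta=e^3+ie^4$ and $e$ is the column $(e^1,e^2)$. The parameters $a,b,\beta,\la,\la'$ are arbitrary real numbers unless restricted. The matrix $N$ runs through the following representatives of the $\mathrm{SL}_2(\R)$-conjugacy classes in $\mathfrak{sl}_2(\R)$:
\[
0,\qquad \pm E_{12},\qquad u(E_{11}-E_{22})\ \ (u>0),\qquad v(E_{12}-E_{21})\ \ (v\ne0).
\]
An entry is a row together with one form $H$ from either column. A name written without its parameters stands for some members of that family.

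\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{3pt}
$\begin{array}{|r|l|l|l|l|l|}
\hline
&(de^1,de^2)&d\theta&H\text{ exact}&H\text{ not exact}&\text{Lie algebra}\\ \hline
1&(0,0)&0&0&e^{234}&4A_1\\
2&(e^{34},0)&0&\la e^{234}&\pm e^{134}&A_{3,1}\oplus A_1\\
3&(e^{32},0)&0&0&e^{134}&A_{3,1}\oplus A_1\\
4&(e^{32},e^{34})&0&\la e^{134}&&A_{4,1}\\
5&(e^{31},-e^{32})&0&0&&A_{3,4}\oplus A_1\\
6&(e^{32},-e^{31})&0&0&&A_{3,6}\oplus A_1\\ \hline
7&e^3\wedge Ne&ie^{34}&0&&A_2\oplus2A_1,A_{4,3},A_{4,5},A_{4,6}\\
8&(e^{31},-e^{32})&ie^{34}&&e^{234}&A_{4,5}^{-1,1}\\
9&(e^{31}+e^{34},-e^{32})&ie^{34}&\la e^{234}&&A_{4,2}^{-1}\\
10&e^3\wedge(N-\frac12)e&ie^{34}&&-e^{124}&A_{3,4}\oplus A_1,A_{4,2}^{-2},A_{4,5},A_{4,6}\\
11&(e^{31}+e^{34},-2e^{32})&ie^{34}&&-e^{124}&A_{4,2}^{-2}\\
12&(-e^{31},0)&ie^{34}&&e^{234}-e^{124}&A_{3,4}\oplus A_1\\
13&(\frac12e^{31}\pm e^{42},-\frac12e^{32})&ie^{34}&0&&A_{4,9}^{-1/2}\\
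14&(\pm e^{42},-e^{32})&ie^{34}&&\la e^{134}-e^{124},\ \la\ge0&A_{4,8}\\ \hline
15&(0,e^{12})&0&0&\pm e^{134}&A_2\oplus2A_1\\
16&(0,e^{12})&ie^{34}&\la e^{134}&&2A_2\\ \hline
17&(ae^{21},0)&(1+i\beta)e^2\wedge\theta&0&&A_{3,3}\oplus A_1,A_{3,7}\oplus A_1,A_{4,5},A_{4,6}\\
18&(-2e^{21},0)&(1+i\beta)e^2\wedge\theta&&\pm e^{134}&A_{4,5}^{-1/2,-1/2},A_{4,6}\\
19&(2e^{21}\pm e^{34},0)&(1+i\beta)e^2\wedge\theta&0&&A_{4,9}^1,A_{4,11}\\
20&(e^{21}+e^{23},0)&e^2\wedge\theta&0&&A_{4,2}^1\\
21&(ae^{21},0)&ie^2\wedge\theta&0&\pm e^{234}&A_{3,6}\oplus A_1,A_{4,6}\\
22&(\pm e^{34},0)&ie^2\wedge\theta&\la e^{234}&&A_{4,10}\\
23&(be^{34},0)&ie^2\wedge\theta&&\pm e^{134}&A_{3,6}\oplus A_1,A_{4,10}\\ \hline
24&(0,0)&(e^1+i\beta e^2)\wedge\theta,\ \beta\ne0&0&&A_{4,12}\\ \hline
25&(0,\pm e^{34})&ie^2\wedge\theta&\la e^{134}&\la e^{134}+\la'e^{234},\ \la'\ne0&A_{3,8}\oplus A_1,A_{3,9}\oplus A_1\\ \hline
\end{array}$
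\caption{Twisted generalized complex structures of type 1 in dimension four.}\label{T}
\end{table}

\section{Appendix}

\begin{pr}\label{low}
Let $V$ be primary of odd dimension and $r\in\cR(V)$. Then $V$ has an admissible shortening $M$ with $s(M)\le2r$.
\end{pr}

\begin{proof}
Let $L=L(W,\beta)$ be invariant of index $1$ and type $k=\frac12(\dim V+1)-r$. The line $L\cap\overline L$ is spanned by a real isotropic eigenvector $\ell=X+\xi$, with eigenvalue $\la\in\R$. The space $L/\C\ell$ defines a complex structure on $\ell^\perp/\R\ell$ commuting with $A$.

If $X=0$, then $(W,\beta)$ has index $0$ on $M=\ker\xi$, and $r\in\cR(M)$. If $\xi=0$, then $(W,\beta)$ descends with index $0$ to $M=V/\R X$, and $r-1\in\cR(M)$. In both cases Proposition \ref{even} gives the result.

Suppose that $X$ and $\xi$ are nonzero. Put $N=A-\la$, and let $p,q$ be maximal such that $X\in N^{p-1}V_\la$ and $\xi\in N^{q-1}(V^*)_\la$. Recall that a Jordan chain of maximal length ending at a given eigenvector spans a direct summand.

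\medskip\noindent\emph{The case $p\le q$.}
We find an invariant real 2-form $B$ with $i_XB=\xi$. Then $L(W,\beta-B|_W)$ has the same type and index as $L$ and contains $X$, so we are back in the case $\xi=0$.

Write $X=N^{p-1}x$ and $\xi=N^{p-1}\eta$, and choose an invariant complement to the block generated by $x$. Let $f:V\to V^*$ be the homomorphism that sends $x$ to $\eta$ and kills the complement. The invariant form $B(u,v)=f(u)(v)-f(v)(u)$ satisfies
\[
i_XB=\xi-\eta(X)\,x^*,
\]
where $x^*$ is dual to $x$ in the Jordan basis. If $\eta(X)=0$ we are done. Otherwise $\la=0$, because $(V^*)_\la$ annihilates $V_\la$ for $\la\ne0$.

If $p$ is even, the block of $x$ has an invariant symplectic form. This form sends $X$ to a nonzero multiple of $x^*$, and we add a suitable multiple of it to $B$.

If $p$ is odd, then $u=x+\eta$ satisfies $N^{p-1}u=\ell$ and $\langle u,\ell\rangle=\eta(X)\ne0$. So $p\ge3$, and $u$ generates a nondegenerate block $D$ of size $p$. Then $\ell^\perp/\R\ell$ is the sum of $D^\perp$ and one block of size $p-2$. It has $2m_p(0)-1$ blocks of size $p$. This odd number contradicts the existence of its complex structure.

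\medskip\noindent\emph{The case $p>q$.}
Choose a chain $y_0,\dots,y_{q-1}=\xi$ with $Ny_l=y_{l+1}$. It splits off from $V^*$, so the dual block $\langle y_l^*\rangle$ splits off from $V$. Since $p-1\ge q$, the space $N^{p-1}V_\la$ lies in the complement. Thus
\[
V=\langle x_0,\dots,x_{p-1}\rangle\oplus\langle y_0^*,\dots,y^*_{q-1}\rangle\oplus V',
\qquad Nx_l=x_{l+1},\quad x_{p-1}=X .
\]
Define an invariant skew-symmetric map $\pi_0:V^*\to V$ by
\[
\pi_0(y_l)=x_{p-q+l},\qquad \pi_0(x^*_{p-q+l})=-y_l^*\qquad(0\le l<q),
\]
and by zero on the other $x_l^*$ and on $V'^*$. The map $F(Y+\eta)=Y-\pi_0\eta+\eta$ is orthogonal, commutes with $A$ and sends $\ell$ to $\xi$. Put $M=\ker\xi$. Then $FL$ defines an invariant skew-symmetric complex structure $\J$ on $\Phi(M)=\xi^\perp/\R\xi$. So $\delta(M)=0$ by Proposition \ref{even}.

The map $F$ may change the type, so we recover $r$ as follows. Let $\Gamma\subset\Phi(M)$ be the image of $F(V^*\cap\ell^\perp)$. It has dimension $\dim M$, and $\Gamma_\C$ meets the $i$-eigenspace of $\J$ in a copy of $L\cap V^*_\C$. Hence $\dim(\Gamma\cap\J\Gamma)=2k$, and
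\begin{equation}\label{count}
\dim(\Gamma+\J\Gamma)-\dim\Gamma=\dim M-2k=2r-2 .
\end{equation}
A basis of $\Gamma$ consists of a Jordan basis of $V'^*$, the vectors $x_l^*$ with $l<p-q$, the vector $X$, and
\begin{equation}\label{bin}
y_l-x_{p-q+l},\qquad x^*_{p-q+l}+y_l^*\qquad(0\le l\le q-2).
\end{equation}

We bound \eqref{count} from below by refining the usual weight filtration of a nilpotent operator. If $v$ generates a block of $\Phi(M)$ with eigenvalue $\alpha$ and size $d+o$, give the basis vector $(A-\alpha)^dv$ the \emph{label} $(\alpha,d,o)$ and the \emph{weight} $o-d$. The subspace
\[
(A-\alpha)^d\Phi(M)\cap\ker(A-\alpha)^o
\]
is $\J$-stable. It is spanned by the basis vectors with label $(\alpha,d,o)$ and by some basis vectors of smaller weight. So any total order of the labels that refines the order by weight gives an increasing $\J$-stable filtration of $\Phi(M)$.

Each graded piece of $\Gamma+\J\Gamma$ has even dimension and contains the corresponding piece of $\Gamma$. Suppose that the leading terms of our basis of $\Gamma$ are distinct basis vectors, up to sign. Then \eqref{count} gives
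\begin{equation}\label{par}
2r-2\ \ge\ \#\{\text{labels occurring an odd number of times among the leading terms}\}.
\end{equation}
In $\Phi(M)$, the vectors $y_l$, $x_{p-q+l}$, $x^*_{p-q+l}$, $y_l^*$ have the respective labels
\[
(\la,l,q-1-l),\quad(\la,p-q+l,q-l),\quad(-\la,q-1-l,p-q+l+1),\quad(-\la,q-2-l,l+1).
\]
So in each vector of \eqref{bin} the weight of the first term exceeds that of the second by $p-q-1$.

\begin{itemize}
\item Suppose $p>q+1$ or $\la\ne0$. We can choose the order so that all first terms lead, since ties at $\la$ and at $-\la$ can be broken independently when $\la\ne0$. The leading terms then form a Jordan basis of $M^*$ with $x^*_{p-1}$ replaced by $X$. In a Jordan basis of $M^*$, exactly $s(M)$ labels occur an odd number of times. So \eqref{par} gives $2r-2\ge s(M)-2$, as required.

\item Suppose $p=q+1$ and $\la=0$. Break ties in favor of the longer block. The leading terms outside $V'^*$ are $x_l$ and $x^*_{q-l}$ for $1\le l\le q$, and these two have the same label. So \eqref{par} gives $2r-2\ge s(V')$. We have $M\cong V'\oplus D_{q+1}\oplus D_{q-1}$, where $D_j$ is the nilpotent block of size $j$. If $q$ is even, the odd sizes $q\pm1$ have even multiplicity in $M$, so $s(M)\le s(V')$. If $q$ is odd, the shortening $M'=V'\oplus D_q\oplus D_q$ satisfies $\delta(M')=\delta(M)=0$ and $s(M')=s(V')$, and we use it in place of $M$.\qedhere
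\end{itemize}
\end{proof}

\end{document}
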